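# Vortex pinning at a circular interface: a short proof and the sharp range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kachmar's pinning theorem concerns a superconducting disc whose outer annulus $R<|x|<1$ is a weak superconductor. It locates the first critical field and says that, just above this field, the vortices gather on the circle $|x|=R$, with total degree of order $\ln|\ln\varepsilon|$. We give a short proof whose only outside input is linear elliptic theory. The original statement needs a correction: it is true if and only if $R<R_*\approx0.716$. For these radii we prove all its conclusions, with an explicit critical field and the optimal threshold for the weakness of the annulus. For the other radii we disprove it.

## 1. Introduction

### 1.1 The pinning theorem

Let $\Omega$ be the unit disc and fix $a,R\in(0,1)$. Let $p=1$ for $|x|<R$ and $p=a$ for $R\le|x|\le1$. For $H\ge0$ we consider minimizers $(\psi,A)\in H^1(\Omega;\mathbb C)\times H^1(\Omega;\mathbb R^2)$ of
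$$
G(\psi,A)=\int_\Omega|\nabla_A\psi|^2+\frac{(p-|\psi|^2)^2}{2\varepsilon^2}+(\operatorname{curl}A-H)^2,\qquad \nabla_A=\nabla-iA .
$$
Write $L=|\ln\varepsilon|$ and $\ell=\ln L$. Discs $D(x,r)$ are open. The *degree* of a disc $D$ is $\deg(\psi/|\psi|,\partial D)$ if $D\subset\Omega$, and $0$ otherwise.

**Statement $\mathcal P(a,R)$.** There are $\lambda_*,\lambda_\#>0$ and positive numbers $k_\varepsilon$, bounded and bounded away from $0$, such that every minimizer has the following properties for small $\varepsilon$.

1. If $H<k_\varepsilon L-\lambda_*\ell$, then $|\psi|\ge\sqrt a/2$ on $\overline\Omega$.
2. If $H=k_\varepsilon L+\lambda\ell$ with $\lambda\ge-\lambda_*$, there are finitely many discs $D(x_i,r_i)$, of degrees $d_i$, such that:
   - (a) $\sum r_i<L^{-10}$;
   - (b) $|\psi|\ge\sqrt a/2$ outside the discs;
   - (c) $\sup_{d_i\ne0}\big||x_i|-R\big|\to0$ as $\varepsilon\to0$;
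   - (d) if $\lambda>\lambda_\#$, then $c_\lambda\ell\le\sum|d_i|\le C_\lambda\ell$ for some $c_\lambda,C_\lambda>0$.

Here $\lambda$ is fixed while $\varepsilon\to0$. The main theorem of Kachmar [K, Theorem 1.1] asserts that, for any given $R$, there is $a_0\in(0,1)$ such that $\mathcal P(a,R)$ holds for all $a<a_0$. All references to [K] are to the arXiv version.

### 1.2 Results

Let $g\in C[0,1]$ solve the radial London equation
$$
g(r)=1+\int_0^r p(t)\alpha(t)\,dt,\qquad \alpha(t)=\frac1t\int_0^t s\,g(s)\,ds. \tag{1.1}
$$
The integral operator in (1.1) is positive and has norm at most $1/4$. So $g$ exists, is unique, and is Lipschitz and strictly increasing. Identifying radial functions with functions of $r=|x|$, put
$$
\xi=1-\frac{g}{g(1)},\qquad \frac1{2k}=\max_{\overline\Omega}\frac\xi p=\max\Big\{\xi(0),\frac{\xi(R)}a\Big\}. \tag{1.2}
$$
Neither $\xi$ nor $k$ depends on $\varepsilon$.

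**Theorem 1.**

(i) *If $\xi(R)>a\xi(0)$, then $\mathcal P(a,R)$ holds with $k_\varepsilon=k$. The discs can be taken disjoint, and the supremum in (c) is at most $C_\lambda\ell^2/L$.*

(ii) *If $\xi(R)<a\xi(0)$, then $\mathcal P(a,R)$ is false, whatever the choice of $k_\varepsilon$ and of the discs. Assertions (1), (2a) and (2b) still hold with $k_\varepsilon=k$, but the discs of nonzero degree tend to the origin.*

**Proposition 2.** *Let $I_0$ and $I_1=I_0'$ be the modified Bessel functions. The function*
$$
\Phi(R)=1-I_0(R)+RI_1(R)\ln\frac1R+I_0(R)\int_R^1s\ln\frac1s\,ds
$$
*has a unique zero $R_*\in(0,1)$. If $R<R_*$, there is $a_0(R)\in(0,1)$ such that case (i) occurs for $a<a_0(R)$ and case (ii) for $a>a_0(R)$. If $R\ge R_*$, case (ii) occurs for every $a\in(0,1)$.*

Numerically, $R_*\approx0.716$. Thus **Kachmar's theorem holds in full for $R<R_*$, with optimal constant $a_0(R)$, and is false for $R\ge R_*$.**

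The need for a restriction on $R$ can be checked by hand. From $\alpha(t)\le g(1)t/2$ and $g(1)\ge1+R^2/4$ we get
$$
\frac{\xi(R)}a\le\frac{1-R^2}4,\qquad \xi(0)\ge\frac{R^2}{4+R^2}.
$$
Hence every $R\ge3/4$ falls under case (ii), however small $a$ is. The error in [K] is in Step 1 of the proof of Theorem 3.4. That step chooses $a<c_0/2$, but $c_0$ comes from a radius $r'$ that itself depends on $a$.

### 1.3 Previous work and what is new

The only earlier argument for part (2) that I know is that of [K]. Aydi and Kachmar [AK] found the $\Gamma$-limit for $H$ of order $L$, which does not resolve $O(\ell)$ vortices. Díaz-Vera and Román [DR] proved the analogue of part (1) for general pinning terms. Their result on the appearance of vortices assumes a Hölder bound on the zero-field profile that fails for a step function. For concentration on curves in related models, see [ABM].

The present proof removes the main technical parts of [K].

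- **No analysis of the interface layer.** We expand around the fixed profile $\xi$. The zero-field minimizer is then controlled by an energy bound and the mean value inequality. This replaces the classification of entire solutions, the blow-up and decay estimates, and the study of an $\varepsilon$-dependent maximum set in [K, §§2–3].
- **No Green function.** Our trial state is the normalized polynomial $(z/\rho)^n-1$, and one change of variables gives its energy. This replaces the Green function bounds, the Meyers estimate and the selection of points in [K, §5].
- **No flux computation.** The upper bound on the total degree follows from Cauchy–Schwarz applied to the magnetic gain. Unlike [K, §4.2], it needs no prior information on the signs or positions of the vortices.

The other ideas are classical, and we prove the forms we need. They are division by the zero-field minimizer [LM], splitting off the Meissner energy [BR, SS], bad discs [BBH], ball growth [J, S], and the Jacobian estimate [JS, SS]. Controlling the squared degree by the energy outside the discs goes back to [SS2]. Placing the trial vortices slightly outside the interface is an idea of [K]. We do not treat the by-product on interface conditions, [K, Theorem 1.2].

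Sections 2–5 prove Theorem 1(i). Section 6 determines the range of validity.

## 2. Reduction of the energy

Throughout, $0\le H\le2kL$ and $\varepsilon$ is small. Constants $c,C>0$ depend only on $a$ and $R$ unless a subscript says otherwise. Error terms are uniform in $H$ and in the minimizer. We write $\langle z,w\rangle=\operatorname{Re}(z\bar w)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $\Gamma=\{|x|=R\}$.

We use two standard linear facts.

**(E1)** After a change of gauge, $\operatorname{div}A=0$ in $\Omega$ and $A\cdot\nu=0$ on $\partial\Omega$. In this gauge $\|A\|_\infty\le C\|\operatorname{curl}A\|_{H^1}$. This follows from [SS, Propositions 3.2 and 3.3] and Sobolev embedding.

**(E2)** Let $f\in H^1(\Omega)$ satisfy the homogeneous Neumann condition weakly. If $\Delta f\in L^q$ with $2\le q<\infty$, then $f\in W^{2,q}$. If $\Delta f$ is bounded, then
$$\|\nabla f\|_\infty\le C\big(\varepsilon^{-1}\|f\|_\infty+\varepsilon\|\Delta f\|_\infty\big).$$
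This is the local $W^{2,4}$ estimate at scale $\varepsilon$; see also [DR, §2.2].

### 2.1 The zero-field profile

Let $u$ minimize $G_0(u)=\int_\Omega|\nabla u|^2+(p-u^2)^2/(2\varepsilon^2)$ over real functions. By taking the absolute value and truncating, we may assume $\sqrt a\le u\le1$. It solves
$$-\Delta u=\varepsilon^{-2}(p-u^2)u$$
with the Neumann condition. By (E2), $u\in C^1(\overline\Omega)$ and $|\nabla u|\le C/\varepsilon$.

**Lemma 3.** *We have $\|u^2-p\|_2\le C\sqrt\varepsilon$. Moreover, $|u^2-p|\le1/L$ at every point at distance at least $L^{-2}$ from $\Gamma\cup\partial\Omega$.*

*Proof.* Interpolating $\sqrt p$ linearly across a layer of width $\varepsilon$ gives $G_0(u)\le C/\varepsilon$, and hence the first bound. By the equation, $1-u$ is subharmonic inside $\Gamma$ and $u-\sqrt a$ is subharmonic outside. The mean value inequality on a disc of radius $L^{-2}$ gives
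$$|u-\sqrt p\,|\le CL^2\|u-\sqrt p\,\|_2\le CL^2\sqrt\varepsilon$$
at its centre. ∎

For bounded $v\in H^1(\Omega;\mathbb C)$ we have
$$|\nabla_A(uv)|^2=u^2|\nabla_Av|^2+|\nabla u|^2+\nabla u\cdot\nabla\big(u(|v|^2-1)\big).$$
Testing the equation of $u$ with $u(|v|^2-1)$ therefore gives
$$
G(uv,A)=G_0(u)+F(v,A),\qquad F(v,A)=\int_\Omega u^2|\nabla_Av|^2+V(v)+(\operatorname{curl}A-H)^2, \tag{2.1}
$$
where $V(v)=u^4(1-|v|^2)^2/(2\varepsilon^2)$.

### 2.2 Cost and gain

Let $A_0=\alpha(r)e_\theta/g(1)$, where $e_\theta$ is the angular unit vector. By (1.1), $A_0$ and $\xi$ are Lipschitz, and
$$
\operatorname{curl}A_0=1-\xi,\qquad pA_0=-\nabla^\perp\xi,\qquad \xi|_{\partial\Omega}=0 .
$$
For a pair $(v,B)$, with current $j=\langle iv,\nabla_Bv\rangle$, define
$$
\begin{aligned}
E(v,B)&=\int_\Omega u^2|\nabla_Bv|^2+V(v)+(\operatorname{curl}B)^2,\\
M(v,B)&=\int_\Omega pA_0\cdot j+\xi\operatorname{curl}B=-\int_\Omega\nabla^\perp\xi\cdot(j+B),\\
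Q(v,B)&=E(v,B)-2HM(v,B).
\end{aligned}
$$
Thus $E$ is the cost of the vortices and $2HM$ is their magnetic gain. For every Lipschitz map $w$, integration by parts gives
$$
M(w,0)=2\int_\Omega\xi\det\nabla w. \tag{2.2}
$$

From now on, $(\psi,A)$ is a minimizer in the gauge (E1), and
$$v=\psi/u,\qquad B=A-HA_0.$$
When written without arguments, $E$, $M$ and $Q$ refer to this pair.

**Lemma 4.** *We have $v\in C^1(\overline\Omega)$ and*
$$
|v|\le a^{-1/2},\qquad E\le CL^2,\qquad \|A\|_\infty+\|B\|_\infty+\|\nabla v\|_2\le CL,\qquad|\nabla v|\le C/\varepsilon. \tag{2.3}
$$
*If $|\tilde v|\le1$ and $E(\tilde v,0)\le L^2$, then $Q\le Q(\tilde v,0)+o(1)$. In particular, taking $\tilde v=1$,*
$$Q\le o(1).\tag{2.4}$$

*Proof.* Truncating the modulus shows that $|\psi|\le1$. Minimality gives $F(v,A)\le F(1,0)=\pi H^2$, and so $E\le CL^2$.

The Euler–Lagrange equation $-\nabla^\perp\operatorname{curl}A=u^2\langle iv,\nabla_Av\rangle$ gives $\|\operatorname{curl}A\|_{H^1}\le CL$. With (E1), this proves the third bound in (2.3). The other equation is
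$$
-\Delta\psi=\varepsilon^{-2}(p-|\psi|^2)\psi-2iA\cdot\nabla\psi-|A|^2\psi,\qquad\partial_\nu\psi=0 .
$$
By (E2), $\psi$ lies in $H^2$, then in $W^{2,4}\subset C^1(\overline\Omega)$, and
$$\|\nabla\psi\|_\infty\le C/\varepsilon+C\varepsilon L\|\nabla\psi\|_\infty.$$
Absorbing the last term completes the proof of (2.3).

Expanding the squares in $F$ gives
$$
F(v,HA_0+B)=E-2H\int_\Omega\big(u^2A_0\cdot j+\xi\operatorname{curl}B\big)+H^2\int_\Omega\big(u^2|v|^2|A_0|^2+\xi^2\big).
$$
Since $\|u^2-p\|_2\le C\sqrt\varepsilon$, $\|j\|_2\le CL$ and $\|1-|v|^2\|_2\le C\varepsilon L$, this equals
$$Q+H^2\int_\Omega\big(p|A_0|^2+\xi^2\big)+O(\sqrt\varepsilon L^2).$$
The same expansion holds for $(\tilde v,0)$. Now use $F(v,A)\le F(\tilde v,HA_0)$. ∎

Suppose that $x\in\overline\Omega$ and $|v(x)|\le1-\eta$, where $0<\eta\le1/2$. By the gradient bound, $|v|\le1-\eta/2$ on $\Omega\cap D(x,c\eta\varepsilon)$. Hence
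$$
|v(x)|\le1-\eta\quad\Longrightarrow\quad\int_{\Omega\cap D(x,\varepsilon/2)}V(v)\ge c\eta^4. \tag{2.5}
$$

## 3. A polynomial trial state

By (1.2), we can choose $r_0\in\{0,R\}$ with $2k\xi(r_0)=p(r_0)$. Put $n=\lceil\ell\rceil$ if $r_0=R$, and $n=1$ if $r_0=0$.

**Lemma 5.** *There is $\lambda_\#>0$ such that $Q\le-n\ell+o(1)$ whenever $H\ge kL+\lambda_\#\ell$.*

*Proof.* Let $\rho=r_0+2/L$. For both choices of $r_0$ we have $n\ln(1/\rho)\le C\ell$. Define
$$
f(z)=(z/\rho)^n-1,\qquad\tilde v=\frac f{\max(|f|,\varepsilon)} .
$$
Since $f$ is a polynomial of degree $n$,
$$
\int_{\mathbb C}\chi(f)\,|f'|^2=n\int_{\mathbb C}\chi\qquad\text{for every measurable }\chi\ge0. \tag{3.1}
$$
Where $|f|<\varepsilon$, we have $|\nabla\tilde v|^2=2\det\nabla\tilde v=2|f'|^2/\varepsilon^2$. Where $|f|>\varepsilon$, we have $|\nabla\tilde v|^2=|f'|^2/|f|^2$ and $\det\nabla\tilde v=0$.

Because $|t-1|\le|t^n-1|$ for $t\ge0$, the set $\{|f|\le1/L\}$ lies in the annulus $r_0+1/L\le|z|\le r_0+3/L$. On this annulus $\xi\ge\xi(r_0)-C/L$, and $u^2\le p(r_0)+1/L$ by Lemma 3. On the rest of $\Omega$ we use only $u\le1$ and $1/L<|f|\le2\rho^{-n}$. Then (3.1) gives
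$$
\begin{aligned}
\int_\Omega u^2|\nabla\tilde v|^2&\le2\pi n\Big(p(r_0)+\frac1L\Big)(1+L-\ell)+2\pi n\ln(2L\rho^{-n})\\
&\le2\pi n\,p(r_0)L+Cn\ell .
\end{aligned}
$$
On $\{|f|<\varepsilon\}$ we have $|f'|=n|1+f|/|z|\ge n/2$. By (3.1) this set has area at most $4\pi\varepsilon^2$, so $\int_\Omega V(\tilde v)\le2\pi$. In particular $E(\tilde v,0)\le L^2$.

Finally, (2.2) and (3.1) give $M(\tilde v,0)\ge2\pi n(\xi(r_0)-C/L)$. Since $p(r_0)=2k\xi(r_0)$, we obtain
$$
Q(\tilde v,0)\le-4\pi n\,\xi(r_0)(H-kL)+Cn\ell .
$$
Take $\lambda_\#=(C+1)/(4\pi\xi(r_0))$ and apply Lemma 4. ∎

## 4. The vortex discs

**Lemma 6.** *The set $S=\{x\in\overline\Omega:|v(x)|\le1-1/L\}$ is covered by finitely many disjoint discs $D_i=D(x_i,r_i)$ with $\sum r_i\le L^{-11}$, whose degrees $d_i$ satisfy*
$$
\int_{D_i\cap\Omega}|\nabla v|^2\ge2\pi|d_i|(L-18\ell), \tag{4.1}
$$
$$
M=2\pi\sum_{d_i\ne0}d_i\,\xi(x_i)+O(L^{-9}). \tag{4.2}
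$$

*Proof. Construction.* If $S$ is empty, take no discs. Otherwise choose a maximal subset of $S$ whose points are at mutual distance at least $\varepsilon$. By (2.5) with $\eta=1/L$ and the bound $E\le CL^2$, it has at most $CL^6$ points. The discs of radius $\varepsilon$ about these points cover $S$ and have total radius $\sigma_0\le C\varepsilon L^6$. Now alternate two operations.

- *Merging.* As long as two discs have intersecting closures, replace them by one disc that contains both and whose radius is the sum of their radii.
- *Growth.* Keeping the centres fixed, multiply all radii by a common increasing factor, until two closures touch or the total radius $\sigma$ reaches $L^{-11}$.

Each merger lowers the number of discs, so we reach $\sigma=L^{-11}$ after finitely many operations, and then stop. After each operation the discs are disjoint and cover $S$, so their boundaries miss $S$.

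*Proof of (4.1).* We claim that after each operation, every disc $D\subset\Omega$ of the family, of degree $d$, satisfies
$$
\int_D|\nabla v|^2\ge2\pi(1-1/L)^2\,|d|\ln(\sigma/\sigma_0).
$$
This is trivial when $\sigma=\sigma_0$. Merging preserves it, because $\sigma$ is unchanged and the degree of a new disc in $\Omega$ is the sum of the degrees of the old discs it contains.

During growth, the boundary of $D$ avoids $S$, so $d$ is constant. When its radius is $t$, Cauchy–Schwarz gives
$$
\int_{\partial D}|\nabla v|^2\ge(1-1/L)^2\frac{(2\pi d)^2}{2\pi t}\ge2\pi(1-1/L)^2\frac{|d|}t .
$$
Integrating, with $dt/t=d\sigma/\sigma$, proves the claim. At the end, $\ln(\sigma/\sigma_0)\ge L-17\ell-C$, and (4.1) follows.

*Proof of (4.2).* Let $w=v/\max(|v|,1/2)$, so that $|\nabla w|\le2|\nabla v|$. We have
$$j+B=\max(|v|,1/2)^2\langle iw,\nabla w\rangle+(1-|v|^2)B.$$
Hence $j+B$ differs from $\langle iw,\nabla w\rangle$ by at most $\big|1-|v|^2\big|\,(2|\nabla v|+|B|)$. By (2.3), this has $L^1$ norm $O(\varepsilon L^2)$. So (2.2) gives
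$$M=2\int_\Omega\xi\det\nabla w+O(\varepsilon L^2).$$
Outside $S$ we have $|w|=1$, and so $\det\nabla w=0$. If $D_i\subset\Omega$, then $\int_{D_i}\det\nabla w=\pi d_i$ and $\xi=\xi(x_i)+O(L^{-11})$ on $D_i$. If $D_i\not\subset\Omega$, then $\xi=O(L^{-11})$ on $D_i\cap\Omega$. Since $\|\det\nabla w\|_1\le CL^2$, we obtain (4.2). ∎

## 5. Proof of Theorem 1(i)

The hypothesis $\xi(R)>a\xi(0)$ is used only in Step 4.

The discs of Lemma 6 satisfy (2a). They also satisfy (2b), because $|\psi|\ge\sqrt a\,|v|$. In what follows, $i$ ranges over the discs with $d_i\ne0$. Let $U$ be their union, and put
$$
N=\sum|d_i|,\qquad E'=E-\int_Uu^2|\nabla_Bv|^2 .
$$

**Step 1: the basic inequality.** Let $s_i=|x_i|$ if $|x_i|<R-1/L$, and $s_i=\max(|x_i|,R)$ otherwise. Then $\big|s_i-|x_i|\big|\le1/L$. Moreover $u^2\ge p(s_i)-1/L$ on $D_i$. This follows from Lemma 3 in the first case and from $u^2\ge a$ in the second.

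By (2.3) and $|U|\le\pi L^{-22}$, replacing $\nabla_B$ by $\nabla$ on $U$ changes the energy by $o(1)$. So (4.1) gives
$$
E\ge E'+2\pi\sum|d_i|\big(Lp(s_i)-19\ell\big)-o(1). \tag{5.1}
$$
Subtract $2HM$, using (4.2), $\xi\ge0$ and $H|\xi(x_i)-\xi(s_i)|\le C$. This yields
$$
Q\ge E'+2\pi\sum|d_i|\big(Lp(s_i)-2H\xi(s_i)-20\ell\big)-o(1). \tag{5.2}
$$

**Step 2: below the critical field.** Let $\lambda_*=20k/a$ and $H\le kL-\lambda_*\ell$. By (1.2),
$$Lp-2H\xi\ge p\,(L-H/k)\ge20\ell.$$
Thus (5.2) and (2.4) give $\int_\Omega V(v)\le E'=o(1)$. By (2.5), $|v|>1/2$ on $\overline\Omega$. This proves (1).

**Step 3: the total degree.** By (5.1) and (2.4),
$$\pi aLN\le E+o(1)\le4kL|M|+o(1).$$
On the other hand, apply Cauchy–Schwarz to the definition of $M$, treating $U$ and its complement separately:
$$
|M|\le C\int_\Omega\big(|\nabla_Bv|+|\operatorname{curl}B|\big)\le C\sqrt{E'}+C\sqrt{|U|E}=C\sqrt{E'}+o(1).
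$$
Together these give
$$N^2\le CE'+o(1).\tag{5.3}$$

Now fix $K\ge0$ and let $H\le kL+K\ell$. Put $W=p-2k\xi$, which is nonnegative by (1.2). Then (5.2) implies
$$
E'+2\pi L\sum|d_i|\,W(s_i)\le Q+C_K\ell N+o(1). \tag{5.4}
$$
With (5.3) and (2.4), this gives $N^2\le C_K\ell N+o(1)$. Solving for $N$ and substituting back into (5.4), we get
$$
N\le C_K\ell,\qquad E'\le C_K\ell^2,\qquad W(s_i)\le C_K\ell^2/L. \tag{5.5}
$$
The left side of (5.4) is nonnegative. So Lemma 5 gives
$$
N\ge c_Kn\qquad\text{if also }H\ge kL+\lambda_\#\ell. \tag{5.6}
$$

**Step 4: conclusion.** Assume $\xi(R)>a\xi(0)$. Let $H=kL+\lambda\ell$ and take $K=|\lambda|$. Here $r_0=R$ and $n=\lceil\ell\rceil$, so (5.5) and (5.6) prove (2d).

On $[0,R)$ we have $W\ge1-a\xi(0)/\xi(R)>0$. On $[R,1]$ we have $W(R)=0$ and $W'=2ka\alpha/g(1)\ge c$. Hence $W(r)\ge c|r-R|$ on $[0,1]$. Now (5.5) gives $\big||x_i|-R\big|\le C_\lambda\ell^2/L$, which proves (2c). ∎

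**Remark.** The statement asks only for some $k_\varepsilon$, but the particular choice in [K] works too. That choice is $1/(2k_\varepsilon)=\max(\xi_\varepsilon/u^2)$, where $\xi_\varepsilon=1-g_\varepsilon/g_\varepsilon(1)$ and $g_\varepsilon$ solves (1.1) with $u^2$ in place of $p$. Here $u$ is radial, since (2.1) shows that it is the only positive minimizer of $G_0$.

Subtracting the two integral equations gives $\|g_\varepsilon-g\|_\infty\le C\|u^2-p\|_{L^1(\Omega)}\le C\sqrt\varepsilon$. Lemma 3 and $u^2\ge a$ give $\max(\xi/u^2)=1/(2k)+O(1/L)$. So $k_\varepsilon L=kL+O(1)$, and Steps 2–4 apply after increasing $\lambda_*$, $\lambda_\#$ and $K$ by $1$.

## 6. The range of validity

### 6.1 Proof of Proposition 2

On $[0,R]$, equation (1.1) gives $g=I_0$ and $\alpha=I_1$. On $[R,1]$, write $g=I_0(R)+aq$. Then $q=q_0+aTq$, where
$$
q_0(r)=\int_R^r\frac1t\int_0^ts\,I_0(\min(s,R))\,ds\,dt,\qquad Tq(r)=\int_R^r\frac1t\int_R^ts\,q(s)\,ds\,dt .
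$$
The operator $T$ has norm at most $1/4$ on $C[R,1]$, and each $T^mq_0$ is nonnegative and strictly increasing. So the numbers $b_m=(T^mq_0)(1)$ satisfy $0<b_{m+1}\le b_m/4$. They do not depend on $a$, and $q(1)=\sum_{m\ge0}b_ma^m$. By Fubini's theorem, $b_0+1-I_0(R)=\Phi(R)$. Therefore
$$
\begin{aligned}
g(1)\Big(\frac{\xi(R)}a-\xi(0)\Big)&=(1-a)q(1)+1-I_0(R)\\
&=\Phi(R)-\sum_{m\ge1}(b_{m-1}-b_m)a^m .
\end{aligned}
$$
The right side is continuous and strictly decreasing in $a\in[0,1]$. It goes from $\Phi(R)$ to $1-I_0(R)<0$. If $\Phi(R)>0$, it changes sign exactly once, at a point $a_0(R)\in(0,1)$. If $\Phi(R)\le0$, it is negative for all $a>0$.

Finally, $\Phi(0^+)=1/4$ and $\Phi(1)=1-I_0(1)<0$. Using $(RI_1)'=RI_0$, we find
$$
\Phi'(R)=-I_1(R)\Big(2-\int_R^1s\ln\frac1s\,ds\Big)<0 .
$$
So $\Phi$ has a unique zero $R_*$, and $\Phi(R)>0$ exactly when $R<R_*$. ∎

### 6.2 Proof of Theorem 1(ii)

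Assume $\xi(R)<a\xi(0)$. Assertions (1), (2a) and (2b) were proved in Section 5 for all $a$ and $R$.

Let $H\le kL+K\ell$. The function $W$ is strictly increasing on each of $[0,R)$ and $[R,1]$, and now $W(0)=0<W(R)$. By (5.5), the discs of nonzero degree tend to the origin. To exclude every other choice of discs, we use a standard comparison argument.

**Claim.** *For small $\varepsilon$, $\psi$ has no zero in the annulus $\Sigma=\{R/2\le|x|\le(1+R)/2\}$.*

Fix $x\in\Sigma$ and let $e(v)=|\nabla v|^2+\varepsilon^{-2}(1-|v|^2)^2$. The disc $D(x,\sqrt\varepsilon)$ lies in $\Omega\setminus U$, so (5.5) and (2.3) give
$$\int_{D(x,\sqrt\varepsilon)}e(v)\le C_K\ell^2.$$
Since $\int_\varepsilon^{\sqrt\varepsilon}dt/t=L/2$, some disc $D=D(x,t)$ with $\varepsilon<t<\sqrt\varepsilon$ satisfies
$$t\int_{\partial D}e(v)\le C_K\ell^2/L=o(1).$$
On $\partial D$, both the oscillation of $v$ and the mean of $(1-|v|^2)^2$ are then $o(1)$. So $v=\omega\exp\phi$ there, where $\omega$ is a constant of modulus $1$ and $\phi$ is a complex $C^1$ function with $\|\phi\|_\infty=o(1)$.

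Define $\hat v=v$ outside $D$, and
$$\hat v\big(x+s(y-x)\big)=\omega\exp(s\phi(y)),\qquad y\in\partial D,\quad0\le s\le1 .$$
At this point of $D$ we have $e(\hat v)\le C\big(t^{-2}|\phi(y)|^2+e(v)(y)\big)$. Hence $\int_De(\hat v)=o(1)$. From $F(v,A)\le F(\hat v,A)$ and $|A|\le CL$ we get
$$\int_DV(v)\le C\int_De(\hat v)+CL^2t^2=o(1).$$
By (2.5), $|v(x)|>1/2$. All the estimates are uniform in $x\in\Sigma$, so the Claim follows.

Now suppose that $\mathcal P(a,R)$ holds with some $k_\varepsilon$, $\lambda_*'$ and $\lambda_\#'$. By (5.6), minimizers have a zero when $H=kL+\lambda_\#\ell$. Assertion (1) therefore forces
$$k_\varepsilon L\le kL+(\lambda_\#+\lambda_*')\ell.$$
So the Claim applies to the field $H=k_\varepsilon L+(\lambda_\#'+1)\ell$. At this field, (2a), (2c) and (2d) provide a disc of nonzero degree contained in $\Sigma$. Such a disc contains a zero of $\psi$, which contradicts the Claim. ∎
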